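\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rk}}
\def\Sym{\operatorname{Sym}}

\title{Engel and Goursat Structures on Compact K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract:}
Presas and Sol\'a Conde classified projective Engel manifolds subject to a positivity or splitting hypothesis. We classify holomorphic Goursat structures, which in dimension four are the Engel structures, on compact K\"ahler manifolds of every dimension and with no further hypothesis. They are the iterated Cartan prolongations of a surface, of $\P^3$, of the Lorentzian tube of a quotient of the Lie ball, or of a bundle of rational normal curves over a torus quotient.

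\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}\label{sec:intro}

A {\it Goursat structure} on a complex manifold $X$ is a rank two subbundle $D\subset T_X$ whose successive derived distributions grow by one dimension at a time until they fill $T_X$. On a threefold this is a contact structure, and on a fourfold it is an Engel structure. The bundle $\P(D)$ of lines in $D$ carries a Goursat structure again, called the {\it Cartan prolongation} of $D$. Locally, every Goursat structure comes from a surface by repeating this construction. We study what happens globally.

The question was raised for Engel structures by Presas and Sol\'a Conde \cite{PS}. An Engel structure contains a distinguished line field $L$. They showed that a projective Engel manifold is a Cartan prolongation when $L^{-1}$ is not pseudoeffective. In the remaining case they showed that it is a Lorentzian tube, that is, the variety of null directions of a conformal threefold, {\it provided that $L$ is a direct summand of $D$}. We remove the splitting hypothesis, the projectivity and the restriction on the dimension.

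\begin{thm}\label{main-thm}
Let $X$ be a compact K\"ahler manifold with a holomorphic Goursat structure $D$. Then $(X,D)$ is obtained by a finite number, possibly zero, of Cartan prolongations from one of the following:
\begin{itemize}
\item a compact K\"ahler surface, with its tangent bundle;
\item $\P^3$, with its contact structure;
\item the Lorentzian tube of a compact quotient of the $3$-dimensional Lie ball;
\item a flat tube $(\T\times\P^1)/G$, where $\T$ is a complex torus of dimension $m\geq 3$.
\end{itemize}
\end{thm}

These manifolds are described in Section \ref{sec:ex}; a flat tube is defined by a translation invariant field of rational normal curves. All of them, and all their prolongations, are compact K\"ahler Goursat manifolds. The K\"ahler assumption cannot be dropped (Remark \ref{rem:nil}). In dimension four we obtain the following.

\begin{cor}\label{main-cor}
Let $X$ be a compact K\"ahler fourfold with an Engel structure $D$. If $L^{-1}$ is not nef, then $X$ is the Cartan prolongation of $\P^3$ or of $\P(T_S)$, where $S$ is a K\"ahler surface. If $L^{-1}$ is nef, then $D\cong L\oplus D/L$, and $X$ is the Lorentzian tube of an \'etale quotient of a torus or of the Lie ball.
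\end{cor}

The contact case of Theorem \ref{main-thm} is known \cite{Ye,KPSW,De,Li} and starts our induction. We also use the list of projective conformal threefolds due to Jahnke and Radloff \cite{JR}. Among related works, Coelho and Pia \cite{CP} construct exotic Engel structures on $\C^4$, singular Engel distributions on $\P^4$ are studied in \cite{CCF}, and Biswas and Dumitrescu \cite{BD} show that an even dimensional compact K\"ahler manifold, of dimension at least four, with a field of rational normal curves is a torus quotient.

The main point is to split $D$ when $L^{-1}$ is nef. We first find a nef class $\alpha$ that bounds all the graded pieces of the Goursat flag. If $\alpha$ is big, Bott's vanishing and Bogomolov's inequalities give the splitting. Otherwise, apart from some cases that are handled directly, $X$ is covered by subvarieties on which $\alpha$ vanishes, and integration along them supplies the missing positivity. This step depends on the generalised abundance theorem of the recent preprint \cite{OAI}. That theorem, and the other results from K\"ahler geometry that we quote, are stated in Subsection \ref{sub:quoted}.

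Section \ref{sec:basic} contains the basic properties of Goursat structures, and Section \ref{sec:ex} the examples. Section \ref{sec:flag} deals with manifolds whose tangent bundle has a flag bounded by a nef class. Theorem \ref{main-thm} is proved in Section \ref{sec:thm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic properties}\label{sec:basic}

\subsection{Global properties.}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $\omega$ denotes a K\"ahler form or class on the manifold at hand. Line bundles are written additively, $\equiv$ is equality of real Chern classes, and $\nu$ is the numerical dimension of a nef class. Properties of a class on a singular subvariety refer to a resolution.

We use freely that the cycle space of $X$ has countably many components, all compact. We also use that intersection numbers of nef classes are monotone for the pseudoeffective order. In particular, a product of nef classes vanishes as soon as it has degree zero with respect to one nef and big class.

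\begin{defn}
A rank two subbundle $D=D_2\subset T_X$ is a {\it Goursat structure} if $D_{i+1}:=D_i+[D_i,D_i]$ is a subbundle of rank $i+1$ for $2\leq i<n$.
\end{defn}

Assume $n\geq4$. The following facts go back to Cartan; see \cite{MZ1}. For $0\leq i\leq n-3$, the sections of $D_{i+2}$ whose flows preserve $D_{i+2}$ form a regular foliation $\cC_i$ of rank $i$, the {\it characteristic foliation} of $D_{i+2}$. For $i\geq1$ we have $\cC_{i-1}\subset\cC_i\subset D_{i+1}$. On the local leaf space $X_i$ of $\cC_i$, the bundle $D_{i+2}/\cC_i$ defines a Goursat structure, and the line $D_{i+1}/\cC_i$ identifies $X_{i-1}$ locally with the Cartan prolongation of $X_i$.

For $1\leq i\leq n-3$ set
$$
L_i=\cC_i/\cC_{i-1},\qquad M_i=D_{i+1}/\cC_i,\qquad Q_i=D_{i+2}/D_{i+1}.
$$
These line bundles are defined on $X_{i-1}$. We write $L=L_1$, $M=M_1$, $N=Q_{n-2}=T_X/D_{n-1}$, and $\theta\in H^0(X,\Omega_X\otimes N)$ for the form defining $D_{n-1}$. The Lie bracket gives
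\begin{equation}\label{eq:Q}
Q_i=L_i+M_i,\qquad Q_{i+1}=Q_i+M_i.
\end{equation}
The form $\theta$ comes from the contact threefold $X_{n-3}$. Hence it is non-integrable on any submanifold that submerses onto $X_{n-3}$ at some point. Note also that $D$ has no integral surface and $D_{n-1}$ has no integral hypersurface.

For $i\leq n-4$, the inclusion $D_{i+1}\subset D_{i+2}$ induces a map $M_i\to M_{i+1}$. Let $\Delta_i$ be its divisor of zeroes. Then
\begin{equation}\label{eq:step}
(L_{i+1},M_{i+1})=
\begin{cases}
(L_i+M_i,\ M_i)&\text{outside }\Delta_i,\\
(M_i,\ L_i+M_i)&\text{on }\Delta_i,
\end{cases}
\end{equation}
by isomorphisms defined on $X_{i-1}$.

\begin{defn}
The structure $D$ is {\it regular} if all the $\Delta_i$ are empty. In particular, every Engel structure is regular.
\end{defn}

We will constantly use the notation
$$
m=n-1,\qquad K=-L,\qquad H=K-M=-\det D,\qquad \Lambda=K+M.
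$$
The obstruction to splitting $0\to L\to D\to M\to0$ lies in $H^1(X,-\Lambda)$. If $D$ is regular, then $D_{i+1}=D_i+[D,D_i]$, and (\ref{eq:Q}) gives
\begin{equation}\label{eq:canon}
Q_j=jM-K,\qquad K_X=mK-cM,\qquad c:=1+\tfrac12m(m-1).
\end{equation}

\begin{lem}\label{lem:bott}
Let $D$ be regular. If $n\geq5$, every monomial of degree $n$ in $K$ and $H$ vanishes. If $n=4$, the numbers $b_i=K^{4-i}H^i$ satisfy
$$b_0=0,\qquad b_1=b_2,\qquad b_4=2b_3-b_2.$$
\end{lem}

\begin{proof}
The Atiyah class of a bundle defined on the leaf spaces $X_1$ takes values in $(T_X/L)^\vee$, which has rank $n-1$. So polynomials of degree $n$ in the Chern classes of such bundles vanish (Bott's vanishing). For $n\geq5$ apply this to $M_2=M$ and $L_2=-H$. For $n=4$ apply it to $D_3/L$, which has $c_1=N=K-2H$ and $c_1^2-4c_2=K^2$. We get $K^4=K^2N^2=N^4=0$, which is the assertion.
\end{proof}

\subsection{Local properties.}\label{sub:local}

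Near any of its points, $\Delta_i$ is defined by the vanishing of a fiber coordinate $s_i$ of $X_{i-1}\to X_i$. In particular the $\Delta_i$ are smooth and cross normally.

Suppose that $D$ is not regular, and let $k$ be the smallest index with $\Delta_k\neq\emptyset$. Near a point of $\Delta_k$, choose a frame $a,b$ of the Goursat structure of $X_k$ such that $a$ spans $L_{k+1}$. Since $\Delta_i=\emptyset$ for $i<k$, there are fiber coordinates $s_k,\dots,s_1$ such that, for $j\leq k$, the Goursat structure of $X_{j-1}$ is spanned by $\partial_j=\partial/\partial s_j$ and
$$
\xi_j=a+s_kb+s_{k-1}\partial_k+\dots+s_j\partial_{j+1}.
$$
These two fields are frames of $L_j$ and $M_j$. The loci in the next lemma are the tangency strata of \cite{MZ2}.

\begin{lem}\label{lem:strata}
The equations $s_k=\dots=s_j=0$ define closed submanifolds $\Delta_k=\Sigma_k\supset\dots\supset\Sigma_1$, possibly empty for $j<k$. For $j\geq2$, the rule $\xi_j\mapsto s_{j-1}\partial_j$ defines a global map $\tau_j:M_j\to L_j$ on $\Sigma_j$. On $\Delta_k$, setting $\ell=L_{k+1}$ and $\mu=M_{k+1}$, we have
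$$
M_i=\ell,\qquad L_i=\mu-(k-i+1)\ell\qquad(1\leq i\leq k).
$$
\end{lem}

\begin{proof}
Put $\Sigma_{k+1}=X$ and suppose that $\Sigma_j$ is well defined. Its normal bundle in $\Sigma_{j+1}$ is $L_j$. Along $\Sigma_j$ the line $M_{j-1}\cong M_j$, spanned by $\xi_{j-1}$, is tangent to $\Sigma_{j+1}$, and $\tau_j$ is its projection to that normal bundle. Hence $\tau_j$ and its zero locus $\Sigma_{j-1}$ are well defined. The formulas follow from (\ref{eq:step}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

\begin{ex}[Cartan prolongations]\label{ex:cartan}
Let $(X',D')$ be a Goursat manifold and let $\pi:X=\P(D')\to X'$ be the bundle of lines. Then $D=d\pi^{-1}(\cO(-1))$ is a Goursat structure. If $\dim X'\geq3$, we have $M=\cO(-1)$ and $L=T_{X|X'}=\pi^*\det D'-2M$.
\end{ex}

\begin{ex}[Tubes]\label{ex:tube}
Let $Y$ be a manifold of dimension $m\geq3$, let $X\subset\P(T_Y)$ be a bundle of rational normal curves, with projection $\rho:X\to Y$, and put $D=d\rho^{-1}(\cO(-1))$. We call $(X,D)$ a {\it tube}. For $m=3$ the curves are the null conics of a conformal structure. This is the Lorentzian tube of \cite{PS}, which is always an Engel manifold.

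Now let $Y=\T$ be a torus, with a constant rational normal curve $[v(t)]$. Then $X=\T\times\P^1$, and $D_{j+1}$ is spanned by $\partial/\partial t,v,v',\dots,v^{(j-1)}$. So $D$ is a Goursat structure for every $m$. It descends to the quotient by any finite group $G$ that acts freely on $\T$ and preserves the curve. We call this quotient a {\it flat tube}.

For both Lorentzian and flat tubes, $L\cong\cO(-1)$ and $M\cong T_{X|Y}$.
\end{ex}

We recall the two classification results in dimension three.

\begin{thm}[\cite{Ye,KPSW,De,Li}]\label{thm:contact}
A compact K\"ahler contact threefold is $\P^3$, or a projectivized tangent bundle over a compact K\"ahler surface $S$ whose contact line bundle has degree one on the fibers.
\end{thm}

In the second case the fibers are tangent to the contact planes. Projecting these planes to $S$ gives a map to $\P(T_S)$ which is \'etale on each fiber. So the threefold is the Cartan prolongation of $S$.

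\begin{thm}[\cite{JR}]\label{thm:JR}
A projective threefold with a holomorphic conformal structure is a quadric, an \'etale quotient of an abelian threefold, or a quotient of the Lie ball.
\end{thm}

In the last case the conformal structure is the standard one \cite{KO}. The tube of the quadric is the prolongation of $\P^3$ \cite{PS}.

\begin{rem}\label{rem:curve}
Every manifold of dimension at least four described in Theorem \ref{main-thm} contains a curve $C$ with $L\cdot C<0<M\cdot C$. In a tube, take a fiber. Otherwise $X$ is the prolongation of some $(X',D')$, and $X'$ contains a smooth rational curve $C'$ tangent to $D'$ with $\deg D'|_{C'}\leq2$: a fiber if $X'$ is a tube or a prolongation, and a contact line if $X'=\P^3$. The tangent lift $C$ of $C'$ has $M\cdot C=2$ and $L\cdot C\leq-2$.
\end{rem}

\begin{rem}\label{rem:nil}
Consider the complex Lie algebra with basis $e_1,\dots,e_n$ and nonzero brackets $[e_1,e_i]=e_{i+1}$, $2\leq i<n$. The corresponding simply connected group has a cocompact lattice, and $e_1,e_2$ span a Goursat structure on the quotient. This quotient is parallelizable, so it contains no rational curve. Thus Theorem \ref{main-thm} fails without the K\"ahler assumption in every dimension $n\geq3$.
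\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Manifolds with a bounded flag}\label{sec:flag}

\subsection{Results from K\"ahler geometry}\label{sub:quoted}

In this list $X$ is any compact K\"ahler manifold and $A$ is a line bundle on it.

\begin{itemize}
\item[(A)] Let $A\to\Omega_X$ be a nonzero map. If $A$ is pseudoeffective, the corresponding twisted form is integrable \cite{De}. If $A$ is nef, then $\nu(A)\leq1$ \cite{Mo}. If $X$ is a surface, then $A$ is not big \cite{Bog}.

\item[(B)] If $A$ is nef and $\nu(A)\geq2$, then $H^1(X,-A)=0$ \cite{DP}.

\item[(C)] If $A\subset T_X$ is a saturated subsheaf and $-A$ is not pseudoeffective, then $X$ is covered by rational curves tangent to $A$ \cite{Br}. A regular foliation by curves with one leaf isomorphic to $\P^1$ is given by a $\P^1$-bundle over a compact K\"ahler manifold \cite[Cor.~2.11]{Ho1}.

\item[(D)] $X$ is uniruled if and only if $K_X$ is not pseudoeffective. If $A\subset T_X$ is a subbundle and $-A$ is not pseudoeffective on a subvariety $W$, then the leaves of $A$ meeting $W$ are compact \cite[Thms.~1.1, 1.3, 1.5]{Ou}.

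\item[(E)] If $A$ is nef and $K_X+A$ is not, then $K_X+A$ is negative on some rational curve. This is part of the cone theorem \cite{HP,Ou,HX}.

\item[(F)] If $K_X\equiv0$ and $c_2(X)\omega^{n-2}\leq0$, then $X$ is an \'etale quotient of a torus (Yau). If $K_X\not\equiv0$ is nef and $c_2(X)=0$, then a finite \'etale cover of $X$ is a smooth torus fibration over a curve of genus at least two \cite{IM}.

\item[(G)] Let $K_X$ be pseudoeffective and let $\lambda$ be a nef $\Q$-line bundle. On some smooth K\"ahler modification of $X$, the positive part of the divisorial Zariski decomposition of the pull-back of $K_X+\lambda$ is the class of a semiample $\Q$-line bundle \cite[Thm.~1.2]{OAI}.

\item[(H)] Let $X\to T$ be a fibration of compact K\"ahler manifolds, and let $A$ be nef and numerically trivial on the general fiber. After smooth K\"ahler modifications of $X$ and $T$, the class of $A$ is a pull-back from the base \cite[Prop.~3.1]{OAI}.
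\end{itemize}

We will also use an elementary observation.

\begin{rem}\label{rem:vertical}
Suppose that an effective divisor $W$ misses the general member of a compact irreducible covering family of $r$-dimensional cycles. Then $W$ is covered by components of members. Indeed, its preimage in the universal cycle is a Cartier divisor that does not dominate the parameter space, so its fibers have dimension $r$.
\end{rem}

\subsection{The rational quotient}

\begin{defn}
Let $\alpha$ be a nef line bundle on $X$. A complete flag of subbundles of $T_X$, with successive quotients $x_1,\dots,x_n$ (so that $x_1\subset T_X$), is {\it bounded by} $\alpha$ if all the $a\alpha\pm x_i$ are nef for some $a>0$. A subvariety is {\it null} if it has positive dimension and $\alpha\equiv0$ on it. A class $\gamma$ is {\it dominated} if $a\alpha-\gamma$ is pseudoeffective for some $a$.
\end{defn}

For the rest of this section, $n\geq2$ and $X$ has a flag bounded by $\alpha$. A line bundle with a nonzero map to a tensor bundle of $X$ maps nontrivially to one of its graded pieces, and is therefore dominated.

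Let $F$ be a general fiber of the rational quotient of $X$ \cite{Cam}, and put $f=\dim F$. It is a rationally connected submanifold with trivial normal bundle. Let $Y$ be a K\"ahler resolution of the normalized component of the cycle space parametrizing these fibers, isomorphic to it over its smooth locus. The normalized universal family gives an equidimensional map $\varphi:X'\to Y$ and a bimeromorphic map $\pi:X'\to X$.

By \cite{GHS} and (D), $K_Y$ is pseudoeffective. Let $\cF$ be the foliation defined by the fibers. The determinant of its conormal sheaf,
$$R=K_X-K_\cF,$$
is dominated, and $R-\pi_*\varphi^*K_Y$ is effective. In particular $R$ is pseudoeffective. Finally put
$$\lambda=\varphi_*(\pi^*\alpha)^{f+1}.$$
This rational class is nef, because the fiber integral of the $(f+1)$-st power of a K\"ahler form has continuous plurisubharmonic potentials \cite{Va}. If $f=0$, then $Y=X$ and $\lambda=\alpha$.

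\begin{lem}\label{lem:ample}
No rational curve is null, and $\alpha|_F$ is ample.
\end{lem}

\begin{proof}
On a null rational curve $T_X$ would be trivial, so it could not receive a nonzero map from $T_{\P^1}$. The Chern classes of $F$ are polynomials in the $x_i$. If $\alpha^f\cdot F=0$, all Chern numbers of $F$ would vanish, whereas $\chi(\cO_F)=1$. So $\alpha|_F$ is big, and it is semiample by the base point free theorem. The associated birational morphism is $K_F$-trivial, so its exceptional locus is covered by contracted rational curves. Hence this locus is empty.
\end{proof}

\begin{lem}\label{lem:fibration}
Suppose that $\alpha$ is not big. Then there is a meromorphic fibration $\psi:Y\dashrightarrow B$, defined by a linear system $|G|$, such that $a(K_Y+\lambda)-G$ is pseudoeffective for some $a>0$, and whose very general fiber $S$ satisfies $\dim S>0$ and $\lambda|_S\equiv0$.
\end{lem}

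\begin{proof}
Apply (G) to $K_Y+\lambda$. Let $P$ be the positive part on the modification, and let $\psi$ be the fibration defined by $P$. Negative parts are subadditive and vanish for nef classes \cite{Bou}. So the negative part of the pull-back of $K_Y+\lambda$ is at most that of the pull-back of $K_Y$, and $P-\lambda$ is pseudoeffective. This gives $\lambda|_S\equiv0$.

It remains to see that $K_Y+\lambda$ is not big. This is clear if $f=0$. Suppose that $f>0$ and that $K_Y+\lambda$ is big. Then $Y$ has an ample class $A$, and $\pi^*\alpha+\varphi^*A$ is big, so $X$ is projective.

Put $V_k=\varphi_*\cO(k\pi^*\alpha)$. We claim that $\pi_*\varphi^*\det V_k$ is dominated. Outside a subset of codimension two of $X$, the bundle $\varphi^*V_k$ maps to the bundle of $j$-jets of $k\alpha$ along $\cF$, and this map is generically injective for large $j$. The jet bundle is filtered by the $\Sym^i\Omega_\cF\otimes\cO(k\alpha)$, and $\Omega_\cF\subset\bigwedge^{f-1}T_X\otimes K_\cF$. So $\pi_*\varphi^*\det V_k$ maps nontrivially to a tensor bundle twisted by nonnegative multiples of $\alpha$ and $K_\cF$. Since $K_\cF=K_X-R$ is dominated, the claim follows.

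The classes $(f+1)!\,k^{-f-1}\det V_k$ converge to $\lambda$. This follows from asymptotic Riemann--Roch for the nef bundle $\alpha$, applied over very general complete intersection curves spanning $N_1(Y)$. Hence $K_Y+(f+1)!\,k^{-f-1}\det V_k$ is big for large $k$. Then $\pi_*\varphi^*A$ is dominated, and so is the big class $\alpha+\pi_*\varphi^*A$. This contradicts the assumption on $\alpha$.
\end{proof}

\subsection{Fibers of dimension one}

We begin with two lemmas that are independent of the above setting. The first uses the equality case of Bogomolov's inequality, in the manner of \cite{DPS,IM}.

\begin{lem}\label{lem:subbundle}
Let $Z$ be a compact K\"ahler manifold of dimension $d\geq2$, and let $\alpha$ be a nef class with $\nu(\alpha)=1$. Let $\cT$ be a vector bundle filtered by line bundles numerically proportional to $\alpha$. If $A\subset\cT$ is a saturated subsheaf of rank one with $A\alpha\omega^{d-2}\geq0$, then $A$ is a subbundle and is numerically proportional to $\alpha$.
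\end{lem}

\begin{proof}
Write $\delta(\cG)=c_1(\cG)\alpha\omega^{d-2}$. The first Chern class of a subsheaf of $\cT$ is a sum of graded pieces minus an effective divisor. Hence $\delta\leq0$ on subsheaves, and subsheaves with $\omega$-degree bounded below have finitely many first Chern classes.

Extend $A$ to a maximal chain of saturated subsheaves with $\delta=0$, and let $\cG_i$ be the successive quotients. Every nonzero proper saturated subsheaf of $\cG_i$ has $\delta<0$. The degree with respect to $\omega_\epsilon=\alpha+\epsilon\omega$ is proportional to $(d-1)\delta+\epsilon\deg_\omega$. By the above finiteness, the $\cG_i$ are $\omega_\epsilon$-stable for small $\epsilon$. Bogomolov's inequality and the Hodge index theorem give
$$
0=2\ch_2(\cT)\,\omega_\epsilon^{d-2}\leq\sum_i\frac{c_1(\cG_i)^2\,\omega_\epsilon^{d-2}}{\rk\cG_i}\leq0 .
$$
So every $c_1(\cG_i)$ is proportional to $\alpha$. Moreover, by \cite{BS}, $\cG_i^{\vee\vee}$ is locally free and agrees with $\cG_i$ outside a set of codimension at least three. Extensions of vector bundles extend across such a set. Therefore $\cT$ is an iterated extension of the bundles $\cG_i^{\vee\vee}$, the first of which is $A$.
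\end{proof}

\begin{lem}\label{lem:rigid}
Let $X^\circ\to Y^\circ$ be a $\P^1$-bundle. Let $S\subset Y^\circ$ be a fiber of a submersion and an \'etale quotient of a torus, and let $p:Z\to S$ be the restricted bundle. Suppose that $T_{Z|S}$ is nef and that $T_{X^\circ}|_Z$ has a line subbundle of class $-\frac k2T_{Z|S}$, with $k\geq2$. Then $Z$ becomes trivial over a finite \'etale cover of $S$.
\end{lem}

\begin{proof}
After a finite \'etale base change, $S$ is a torus and $Z=\P(E)$ with $\det E=\cO$, since the obstruction in $H^2(S,\mathbb Z/2)$ is killed by multiplication by two. The bundle $E$ is nef, hence numerically flat. By \cite[Thm.~1.18]{DPS} it is an extension of $P^{-1}$ by some $P\in\operatorname{Pic}^0(S)$; we use multiplicative notation in this proof. If the conclusion fails, a further base change leaves two cases: $E=P\oplus P^{-1}$ with $P$ of infinite order, or $E$ is a nonsplit extension of $\cO$ by $\cO$.

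Put $\cG=p_*(\Omega_{X^\circ}|_Z\otimes T_{Z|S})$. There are exact sequences
$$
0\to\Omega_{Y^\circ}|_S\otimes\Sym^2E\to\cG\to\cO\to0,\qquad
0\to\cO^b\to\Omega_{Y^\circ}|_S\to\cO^s\to0 .
$$
The bundle $\Omega_{X^\circ}|_Z\otimes T_{Z|S}$ is globally generated on the fibers of $p$. So the given subbundle yields a map $\cG\to\Sym^{k+2}E\otimes P'$, with $P'\in\operatorname{Pic}^0(S)$, whose image is a base point free linear system on every fiber.

In the first case $\cG$ is an iterated extension of $P^2$, $\cO$ and $P^{-2}$. It must map nontrivially to both $P^{k+2}\otimes P'$ and $P^{-k-2}\otimes P'$, which is impossible.

In the second case $P'=\cO$. As $E$ has a flat connection, $\Omega_Z=\cO^s\oplus\Omega_{Z|S}$, and so
$$\cG/(\cO^b\otimes\Sym^2E)=(\cO^s\otimes\Sym^2E)\oplus\cO.$$
Thus $\cG$ is the sum of $\Omega_{Y^\circ}|_S\otimes\Sym^2E$ and the preimage of the last summand. Each of these has a filtration of length four with trivial bundles as quotients. Let $e$ be the section of $E$. For $i\leq k+1$, the quotient of $\Sym^{k+2}E$ by $e^{k+2-i}\Sym^iE$ is again a symmetric power of $E$, and every symmetric power of $E$ has exactly one section up to scalars. Hence the image of $\cG$ lies in $e^{k-1}\Sym^3E$. Since $k\geq2$, it has a base point, a contradiction.
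\end{proof}

We return to $X$.

\begin{prop}\label{prop:one}
Suppose that $f=1$ and $x_1\cdot F\leq-2$. Let $\psi$ be a fibration with the properties listed in Lemma \ref{lem:fibration}, and let $S$ be its very general fiber. Then the cycles parametrized by $S$ form a $\P^1$-bundle embedded in $X$. It has a finite \'etale cover $\T\times\P^1$, with $\T$ a torus, on which $\alpha$ is a multiple of the class of $\T\times\{t\}$.
\end{prop}

\begin{proof}
Let $Z$ be a resolution of the family over $S$, with map $u:Z\to X$, and put $d=\dim Z$. Let $\eta$ be the pull-back of a K\"ahler class of $Y$, and let $a_i=\alpha^i\eta^{d-i}$. Then $a_1>0$, and $a_2=0$ because $\lambda|_S\equiv0$. The Khovanskii--Teissier inequalities $a_1a_i\leq a_2a_{i-1}$ give $a_i=0$ for all $i\geq2$. Since $\alpha+\eta$ is big, $\nu(\alpha|_Z)=1$. By the Hodge index theorem all the $x_i$ are proportional to $\alpha$ on $Z$.

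The saturation of $u^*T_\cF$ in $u^*T_X$ is $u^*(R-K_X)+E$, where $E$ is an effective divisor that does not dominate $S$. As $S$ is very general, $u^*R$ is pseudoeffective. By Lemma \ref{lem:subbundle}, the saturation is a subbundle and $u^*R+E$ is proportional to $\alpha$. This class has degree zero on $F$, so $E=0$ and $u^*R\equiv0$. Hence $\cF$ is regular along $u(Z)$, and $T_\cF$ is a positive multiple of $\alpha$ there.

Each cycle parametrized by $S$ is a connected union of rational curves tangent to $\cF$, so it is supported on a single rational leaf. By Reeb stability $\cF$ is a $\P^1$-bundle near that leaf. Thus a neighborhood $X^\circ$ of $u(Z)$ is a $\P^1$-bundle over a neighborhood $Y^\circ$ of $S$.

On $X^\circ$ we have $R=\varphi^*K_Y$, so $K_Y|_S\equiv0$. It follows that $-G|_S$ is pseudoeffective. Hence $S$ misses a general member of $|G|$, the map $\psi$ is holomorphic near $S$, and $S$ is a smooth fiber. Now $c_1(S)=0$. Also $\ch_2(S)=0$, since its pull-back is $\ch_2(T_X)-\ch_2(T_\cF)$. By (F), $S$ is an \'etale quotient of a torus, and Lemma \ref{lem:rigid} applies to $x_1$.
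\end{proof}

\begin{cor}\label{cor:nu1}
Suppose that $\nu(\alpha)=1$. Then $f\leq1$. If $f=1$, suppose moreover that $x_1\cdot F\leq-2$. Then a finite \'etale cover of $X$ is a smooth torus fibration over a curve, and $\alpha$ is a multiple of the class of a fiber. If this curve is rational, the cover is $\T\times\P^1$.
\end{cor}

\begin{proof}
Lemma \ref{lem:ample} gives $f\leq1$. If $f=1$, then $\lambda\equiv0$, and we apply Proposition \ref{prop:one} with $\psi$ constant. If $f=0$, then $K_X$ is a nonnegative multiple of $\alpha$ and $c_2(X)=0$, so (F) applies. When the cover is a torus, the kernel of $\alpha$ defines a fibration over an elliptic curve.
\end{proof}

\subsection{Null subvarieties}

\begin{prop}\label{prop:null}
Suppose that $\alpha$ is not big. If $f=1$, suppose moreover that $x_1\cdot F\leq-2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $X$ is covered by null subvarieties;
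\item[(ii)] $f\geq2$ and $H^0(F,T_F)\neq0$;
\item[(iii)] $f\geq2$ and $T_X|_F$ has two everywhere independent sections.
\end{enumerate}
\end{prop}

\begin{proof}
For $f\leq1$, (i) follows from Lemma \ref{lem:fibration} and Proposition \ref{prop:one}. Assume that $f\geq2$ and $H^0(F,T_F)=0$. Then the polarized manifold $(F,\alpha)$ has finitely many automorphisms.

{\it Suppose first that $X$ is not projective.} Embed the general fibers by $|k\alpha|$, for large $k$. A general point of $X$, together with a basis of sections on its fiber, gives a point of the universal family over a Hilbert scheme. Taking a Rosenlicht quotient by the projective group, we get a meromorphic map from $X$ to a projective variety, along whose general fibers the pointed polarized manifold $(F,\alpha,x)$ is constant. This map factors through the algebraic reduction of $X$.

Let $P$ be a general fiber of the algebraic reduction. If $P$ is a curve, it is null, since otherwise $X$ would be Moishezon. Suppose that $\dim P\geq2$. By the finiteness of automorphisms, $P$ maps generically finitely to $Y$, and the family is isotrivial over its image. So the Kodaira--Spencer map at a general point of $Y$ has a kernel of dimension at least two. This gives (iii).

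{\it Suppose now that $X$ is projective.} We use numerically flat direct images, as in \cite{Cao}. By Lemma \ref{lem:fibration} there is a smooth curve $\Gamma\to Y$ through a very general point with $\lambda\cdot\Gamma=0$. Let $p:Z\to\Gamma$ be the normalization of the induced family in $\Gamma\times X$. Then $\alpha^{f+1}=0$ on $Z$. After a base change, $Z$ has a semistable resolution $\tilde Z$; in particular $p$ has reduced fibers.

The map $\Omega^f_X\to K_\cF$ induces a Pfaff field on the family, which lifts to its normalization \cite[Prop.~4.5]{ADK}. As $p$ is smooth in codimension one, $K_\cF-K_{Z|\Gamma}$ is an effective vertical divisor. On $\tilde Z$, the bundle $R$ is trivial on the general fiber. So $R\sim R'+p^*R''$, where $R'$ is effective, vertical, and contains no whole fiber. Since $R$ is pseudoeffective, Zariski's lemma on a general surface section gives $\deg R''\geq0$.

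For large $k$, the bundle $\beta=k\alpha-K_X$ is nef, and ample on the general fiber. Hence $p_*\cO(K_{\tilde Z|\Gamma}+\beta)$ is nef, by the positivity of adjoint direct images (see \cite{Ho2}). By the previous paragraph, its twist by $R''$ is a subsheaf of full rank of $V_k=p_*\cO(k\alpha)$. So $V_k$ is nef. If it had positive degree, it would contain an ample subbundle, and $jk\alpha-F$ would be effective for large $j$. This is impossible, because $\alpha^f(jk\alpha-F)<0$. Thus $V_k$ is semistable of degree zero for all large $k$.

Such bundles carry flat connections compatible with morphisms and tensor products \cite[\S3]{Si}. So the kernels of $\Sym^jV_k\to V_{jk}$ are flat, and the image of $Z\dashrightarrow\P(V_k^\vee)$ is a flat bundle with fiber $F$. Its monodromy is finite, so after a base change it is $F\times\Gamma$, with $\cO(1)$ numerically a pull-back from $F$. On a common resolution $k\alpha-\cO(1)$ is effective, whence
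$$k\alpha\cdot\cO(1)^f\leq(k\alpha)^{f+1}=0.$$
The general curves $\{x\}\times\Gamma$ therefore have null images in $X$, and (i) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniruledness of Goursat manifolds}\label{sec:thm}

In this section $D$ is a Goursat structure on $X$ and $n\geq4$. We distinguish three cases, according to the positivity of $K=-L$ and the regularity of $D$.

\subsection{The contact quotient}

By (A), $-N$ is not pseudoeffective. On the other hand, the graded pieces $M_{n-3}$, $Q_{n-3}$, $N$ of the bundle $\cN=T_X/\cC_{n-3}$ cannot be too positive.

\begin{lem}\label{lem:contact}
\begin{enumerate}
\item[(1)] There is no map $u:Z\to X$ from a compact K\"ahler manifold on which $M_{n-3}$, $Q_{n-3}$ and $N$ are all nef with $\nu\geq2$.
\item[(2)] Let $W\subset X$ be a compact submanifold, and let $C\subset W$ be a rational curve whose deformations in $W$ form an unsplit family. If the three bundles have positive degree on $C$, then $-K_W\cdot C\leq2$.
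\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $N$ is defined on $X_{n-3}$, its Chern class comes from $H^1(X,\cN^\vee)$. By (B) we would have $H^1(Z,u^*\cN^\vee)=0$, and so $u^*N\equiv0$, which is absurd.

(2) If $-K_W\cdot C\geq3$, the curve deforms keeping a point fixed. The space of these deformations is compact and Moishezon (see \cite[\S2]{Li}), so it contains a curve. We obtain a geometrically ruled surface with a generically finite map to $X$ that contracts a section. All classes pulled back from $X$ are orthogonal to this section, hence proportional to the nef and big pull-back of $\omega$. This contradicts (1).
\end{proof}

\subsection{Case I: $L^{-1}$ is not nef}

For projective Engel manifolds this case is treated in \cite{PS}. We replace the algebraicity theorem used there by (D), and continue with a leafwise metric in the spirit of \cite{Br}.

\begin{prop}\label{prop:cartan}
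If $K$ is not nef, then $X$ is the Cartan prolongation of a compact K\"ahler Goursat manifold.
\end{prop}

\begin{proof}
A class that is pseudoeffective on every subvariety is nef \cite{Pa,DHP}. So $K$ is not pseudoeffective on a resolution $W$ of some subvariety. By (D), the leaves of $L$ through this subvariety are compact. By the countability and compactness of the components of the cycle space, they form a smooth family of pointed curves over a dense Zariski open set $W^\circ\subset W$.

Suppose that their genus is positive. Then $K|_{W^\circ}$ is a quotient of the Hodge bundle, so it has a semipositively curved metric. In the frame dual to a local generator $\xi$ of $L$, the weight of this metric at $w$ is $\log\sup|\gamma(\xi(w))|^2$, the supremum being over holomorphic $1$-forms $\gamma$ of norm one on the leaf. Each leaf contains a plaque of uniform size around $w$, so the weight is locally bounded above on $W$. It therefore extends as a plurisubharmonic function, and $K|_W$ is pseudoeffective, a contradiction.

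So $L$ has a rational leaf, and by (C) it defines a $\P^1$-bundle $X\to X_1$. The natural map from $X$ to the prolongation of $X_1$ is \'etale on each fiber, hence an isomorphism.
\end{proof}

\subsection{Case II: $L^{-1}$ is nef and $D$ is regular}

Both assumptions are in force throughout this subsection. Note that $L$ has no rational leaf. Also $M\cdot C>0$ for every rational curve $C$, since otherwise all graded pieces of $T_X$ would have nonpositive degree on $C$.

\begin{lem}\label{lem:Hnef}
The bundle $H$ is nef. The flag $L\subset D_2\subset\dots\subset T_X$ is bounded by $\alpha:=K+H$, and $K\not\equiv0$. If $f=1$, then $L\cdot F\leq-2$.
\end{lem}

\begin{proof}
By (\ref{eq:canon}) we have $K_X+(c-m)K=cH$, with $c>m$ and $c\geq4$. If $H$ is not nef, (E) provides a rational curve $C$ with $H\cdot C<0$. Choose one of least $\omega$-degree; its deformations form an unsplit family. We have $-K_X\cdot C\geq4$ and $M\cdot C>K\cdot C\geq0$. So $M$ and all the $Q_j$ are positive on $C$, which contradicts Lemma \ref{lem:contact}.

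All graded pieces are combinations of $K$ and $H$, so the flag is bounded. If $K\equiv0$, then $-N\equiv(m-1)H$ would be nef, against (A). Finally let $f=1$. Then $cM\cdot F-mK\cdot F=2$ and $0<M\cdot F\leq K\cdot F$. If $K\cdot F=1$, we get $c-m=2$, which has no integer solution $m$.
\end{proof}

We keep this $\alpha$ and the notation of Section \ref{sec:flag}. The next lemma is a variant of Reider's argument \cite{Re}.

\begin{lem}\label{lem:reider}
Let $U$ be a nonempty connected set of K\"ahler classes with $KM\omega^{n-2}>0$ for all $\omega\in U$. If $L$ is not a direct summand of $D$, there is an effective divisor $Z$, with no $L$-invariant component, such that $\Lambda Z\omega^{n-2}<0$ for all $\omega\in U$.
\end{lem}

\begin{proof}
Fix $\omega\in U$. The form $q(a,b)=ab\,\omega^{n-2}$ is Lorentzian; write $q(a)=q(a,a)$. We have
$$c_1(D)^2-4c_2(D)=\Lambda^2=H^2+4KM.$$
So $q(\Lambda)>q(H)\geq0$, and $\Lambda$ lies in the positive cone because $q(\Lambda,K)>0$. By Bogomolov's inequality, $D$ has a saturated subsheaf $A$ of rank one such that $\Lambda'=2A+H$ has positive degree. Computing $c_2(D)$ from $A$ shows that $\Lambda'^2-\Lambda^2$ is an effective cycle. Hence $\Lambda'$ lies in the positive cone, and by continuity it does so for every class in $U$.

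Since $2L+H=-\Lambda$, we have $A\neq L$. So $A=M-Z$, where $Z$ is the effective divisor along which $A$ is contained in $L$, and $\Lambda'=\Lambda-2Z$. By assumption $Z\neq0$. The reverse Cauchy--Schwarz inequality now gives $q(\Lambda,\Lambda')>q(\Lambda)$, that is, $q(\Lambda,Z)<0$.

Suppose that $-A$ is pseudoeffective. Then $q(\Lambda',H)\leq q(H)$. As $q(\Lambda')>q(H)$, this forces $H\equiv0$. But then $\Lambda'\equiv2A$ does not have positive degree. So $-A$ is not pseudoeffective, and by (C) every point lies on a rational curve tangent to $A$. At a general point of an $L$-invariant component of $Z$, this curve would be a leaf of $L$, which is impossible.
\end{proof}

The following two lemmas will rule out the divisor $Z$.

\begin{lem}\label{lem:subvar}
Let $W\subset X$ be a projective subvariety of dimension $d\geq2$, with an ample class $\omega$. Then $\Lambda H\omega^{d-2}\cdot W\geq0$. If equality holds, then $H|_W\equiv0$ or $\nu(\alpha|_W)=1$.
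\end{lem}

\begin{proof}
We compute on a resolution $S$ of a general surface section of $W$. Since $S$ is not tangent to $D$, for some $j\geq1$ the bundle $-Q_j=jH-(j-1)K$ maps nontrivially to $\Omega_S$. By (A) it is not big. Suppose that $\Lambda H=2KH-H^2\leq0$. If $H^2>0$, then $Q_j^2\geq jH^2>0$ and $-Q_jH>0$, so $-Q_j$ would be big. Hence $H^2=KH=0$, and the Hodge index theorem concludes the proof.
\end{proof}

\begin{lem}\label{lem:psef}
Suppose that $X$ is covered by null subvarieties. Then $N$ is pseudoeffective on $X$, and on every prime divisor that is not $L$-invariant.
\end{lem}

\begin{proof}
Let $W$ be $X$ or such a divisor, and assume first that $W$ is covered by null subvarieties. Resolving a covering family, we get a fibration $p:V\to T$ of compact K\"ahler manifolds and a surjection $u:V\to W$. The general fiber of $p$ has dimension $r>0$ and maps generically finitely onto a null subvariety.

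We claim that $u^*\theta$ is nonzero on the general fiber. Suppose that the fibers are tangent to $D_j$, where $3\leq j<n$. Over the locus where $p$ is smooth, $u^*(T_X/D_j)^\vee$ then maps to $p^*\Omega_T$. This map is generically injective, because $V$ generically submerses onto $X_1$. The determinant of its source is numerically trivial on the fibers, so its image is a constant subspace along a general fiber. Hence $du^{-1}(D_j)$ is generically a pull-back from $T$, and the fibers are tangent to its characteristic foliation. That is, they are tangent to $\cC_{j-2}\subset D_{j-1}$.

If the claim fails, descending induction shows that the fibers are tangent to $L$. For a divisor $W$ this contradicts the assumption that $W$ is not invariant. For $W=X$ the same argument applies once more, with $j=2$, and shows that the fibers are tangent to $\cC_0=0$. This proves the claim.

By (H), applied to $K$ and $H$, we may assume that $u^*N$ has a smooth metric $h$ with curvature $p^*\eta$, where $\eta$ is a closed $(1,1)$-form on $T$. On the Zariski open set $T^\circ$ over which $p$ is smooth, put
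$$
w(t)=\log\int_{V_t} i\,\{\theta,\theta\}_h\wedge\omega^{r-1}.
$$
This function is bounded above, and by the claim it is not identically $-\infty$.

On a small ball in $T^\circ$ write $\eta=i\partial\bar\partial\tau$. The metric $he^\tau$ is flat, so over this ball we may regard $\theta$ as a holomorphic form with unitary flat coefficients. For every holomorphic function $g$ on the ball,
$$
i\partial\bar\partial\big(|e^g|^2e^{w+\tau}\big)
=p_*\big(d(e^g\theta)\wedge\overline{d(e^g\theta)}\wedge\omega^{r-1}\big)\geq0 .
$$
Hence $w+\tau$ is plurisubharmonic. Being bounded above, $w$ extends to an $\eta$-plurisubharmonic function on $T$. So $u^*N$ is pseudoeffective, and therefore so is $N|_W$.

In particular the class of $N$ contains a positive current on $X$. Now let $W$ be any non-invariant prime divisor. If the generic Lelong number of this current along $W$ is zero, then $N|_W$ is pseudoeffective, by regularization (see \cite{Bou}). Otherwise $W$ is dominated, so it misses the general member of a covering family of null subvarieties. By Remark \ref{rem:vertical} it is covered by null subvarieties, and the first part applies.
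\end{proof}

\begin{prop}\label{prop:split}
The line bundle $L$ is a direct summand of $D$.
\end{prop}

\begin{proof}
We will use the identity $(m-1)M=K+N$ several times.

{\it Step 1: $\alpha$ is big.} Then $X$ is projective, and $n=4$ by Lemma \ref{lem:bott}. We claim that $KMH^2=b_2-b_3$ is positive. Otherwise $b_3\geq b_2$, and $b_3>0$ because the $b_i$ do not all vanish. Then
$$
N^2H^2=4b_3-3b_2>0,\qquad -NH^3=3b_3-2b_2>0 .
$$
So $-N$ is big on a general complete intersection surface for an ample class close to $H$. This contradicts (A) and proves the claim.

Let $\omega$ be ample and $\omega_\epsilon=H+\epsilon\omega$. By Lemma \ref{lem:reider} it is enough to show, for each non-invariant prime divisor $W$, that
$$
\Lambda W\omega_\epsilon^2=\Lambda WH^2+2\epsilon\,\Lambda WH\omega+\epsilon^2\Lambda W\omega^2\geq0
$$
for small $\epsilon>0$. By Lemma \ref{lem:subvar} the first two terms are nonnegative, so we may assume that the second vanishes. If $H|_W\equiv0$, then $\Lambda|_W\equiv2K|_W$ is nef. If $\nu(\alpha|_W)=1$, then $N|_W$ is a multiple of $\alpha|_W$. This multiple is positive by (A), since $\theta|_W$ is not integrable. So again $\Lambda|_W$ is nef.

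{\it Step 2: $\nu(\alpha)=1$.} The splitting can be checked on a finite \'etale cover. By Corollary \ref{cor:nu1} we may thus assume that there is a smooth torus fibration $g:X\to B$ over a curve, and that $K$ and $M$ are multiples of the fiber class. By (A), $N$ is a positive multiple, and hence so is $M$.

On a fiber, $\theta$ has unitary flat coefficients and is therefore closed. So $L$ is tangent to the fibers, and $dg$ induces a map $M\to g^*T_B$. Its zero set is a union of fibers, and it is empty because $D$ is bracket generating. Hence $B=\P^1$ and $X=\T\times\P^1$.

The subbundle $L\subset\cO^m$ comes from a curve $[v(t)]$ in $\P^{m-1}$, of degree $m-1$ by (\ref{eq:canon}). The bundle $D/L$ is the graph of a map $T_{\P^1}\to\cO^m/L$, which also comes from $\P^1$. The iterated brackets of $D$ are given by the derivatives of $v$, so the curve is nondegenerate. It is thus a rational normal curve, and $\cO^m/L=\cO(1)^{m-1}$. The above map must vanish, and $D=L\oplus T_{\P^1}$.

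From now on $2\leq\nu(\alpha)<n$, and we apply Proposition \ref{prop:null}.

{\it Step 3: $X$ is covered by null subvarieties.} By Lemma \ref{lem:psef},
$$(m-1)KM\omega^{n-2}\geq K^2\omega^{n-2}\geq0.$$
If $KM\omega^{n-2}=0$, then $K^2\omega^{n-2}=KH\omega^{n-2}=0$. Since $K\not\equiv0$, the Hodge index theorem would give $\nu(\alpha)=1$. So $KM\omega^{n-2}>0$. By Lemma \ref{lem:psef} again, $\Lambda$ is pseudoeffective on every non-invariant prime divisor. Lemma \ref{lem:reider} gives the splitting.

{\it Step 4: case (ii) or (iii) of Proposition \ref{prop:null} holds.} Then $T_X|_F$ has a nonzero section, so one of its graded pieces is effective. This piece is not $L$, for otherwise $K|_F\equiv0$ and $K_F\equiv cH|_F$ would be nef. So $M$ or some $jM-K$ is effective on $F$. Since $2\Lambda=\alpha+3M$, the class $\Lambda|_F$ is the sum of an ample class and an effective $\Q$-divisor $E$. We claim that $H^1(F,-\Lambda)=0$.

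Let $f\geq3$. By Lemmas \ref{lem:ample} and \ref{lem:subvar}, every component $W$ of $E$ satisfies $\Lambda(H+\epsilon\alpha)\alpha^{f-3}\cdot W>0$ for small $\epsilon>0$. Cut $F$ down to a surface $S$ by general divisors in large multiples of $H+\epsilon\alpha,\alpha,\dots,\alpha$. The curves $W\cap S$ are irreducible, so $\Lambda|_S$ is nef and big. By Serre vanishing, $H^1(F,-\Lambda)$ injects into $H^1(S,-\Lambda)=0$.

Let $f=2$. It is enough to see that $\Lambda|_F$ is nef. Suppose that $\Lambda\cdot\Gamma<0$ for an irreducible curve $\Gamma\subset F$. Then $\Gamma^2<0$ and $M\cdot\Gamma<0$, so $\Gamma$ is not rational. Moreover $L\cdot\Gamma\leq0$, and all other graded pieces of $T_X$ are negative on $\Gamma$. This excludes (iii). In case (ii), $\C$ or $\C^*$ acts algebraically and nontrivially on the rational surface $F$, preserving $\Gamma$. Birationally this is an action on one factor of $\P^1\times\P^1$, whose invariant curves are all rational. As birational maps of smooth surfaces contract only rational curves, we have a contradiction. The claim is proved.

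Thus $D|_F$ splits, and it does so uniquely because $H^0(F,-\Lambda)=0$. So $\varphi_*\pi^*\mathcal{H}om(M,D)\to\cO_Y$ is generically an isomorphism. We obtain a saturated subsheaf $A=M-Z$ of $D$, where $Z$ is effective and misses $F$. Since $M$ is positive on the rational curves of $F$, the bundle $-A$ is not pseudoeffective. By (C) the leaves of $A$ are rational. The general leaf lies in a fiber $F$, so it misses $Z$. By Remark \ref{rem:vertical}, $Z$ is covered by rational curves tangent to $A$, hence to $L$. Therefore $Z=0$.
\end{proof}

\begin{prop}\label{prop:tubes}
The manifold $X$ is a flat tube, or the Lorentzian tube of a compact quotient of the Lie ball.
\end{prop}

\begin{proof}
By Proposition \ref{prop:split} we may regard $M$ as a subbundle of $D$. The bundle $-M$ is not pseudoeffective, since $-N=K-(m-1)M$ is not. By (C), $M=T_{X|Y}$ for a $\P^1$-bundle $\rho:X\to Y$.

As in \cite{PS}, the inclusion $L\subset\rho^*T_Y$ maps each fiber to a curve $[v(t)]$ in $\P(T_Y)$. Its degree is $m-1$, by (\ref{eq:canon}). By regularity $D_{j+1}$ is spanned by $\partial/\partial t,v,\dots,v^{(j-1)}$, so the curve is nondegenerate. Thus $X$ is a tube, and $\Omega_Y=\rho_*K$.

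Put $h=K_Y/m$ and $e=(m-1)/2$. Then
$$
K=eM+h,\qquad N=eM-h,
$$
and the graded pieces of $\rho^*T_Y$ are $jM-K=(j-e)M-h$, for $0\leq j<m$. As for any $\P^1$-bundle, $M^2=\rho^*\delta$ for some class $\delta$ on $Y$. Hence $\rho_*K^2=4eh$, so $h$ is nef and $\rho$ is the rational quotient.

Suppose that $h\equiv0$. Then $M$ is nef, so $\delta\omega^{m-2}\geq0$. Since $c_2(Y)$ is a negative multiple of $\delta$, (F) shows that $Y$ is an \'etale quotient of a torus. The variety $PGL_m/PGL_2$ of rational normal curves is affine, so the field of curves is constant on the torus. Thus $X$ is a flat tube.

Suppose that $h\not\equiv0$. If $\alpha$ is big, then $Y$ is a projective threefold, and it is a quotient of the Lie ball by Theorem \ref{thm:JR}. It remains to exclude the case where $\alpha$ is not big. In that case $N$ is pseudoeffective, by Proposition \ref{prop:null} and Lemma \ref{lem:psef}.

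Choose a K\"ahler class $\omega$ on $Y$ with $h\omega^{m-1}=1$, and set $q(a,b)=ab\,\rho^*\omega^{m-1}$. Then
$$q(M,M)=q(h,h)=0,\qquad q(M,h)=2,\qquad q(K,N)=0.$$
So both parts of the divisorial Zariski decomposition of $N$ are orthogonal to $K$. Write the positive part as $aM+\rho^*\eta$. Orthogonality gives $e\,\eta\omega^{m-1}=-a$, so its square for $q$ is $-4a^2/e$. A modified nef class has nonnegative square, hence $a=0$. The negative part therefore has a component $W$ that dominates $Y$, and $q(K,W)=0$.

It follows that $K|_W\equiv0$. So on $W$ we have $-N\equiv2h$ and $eM\equiv-h$. Since $\theta|_W\neq0$, (A) gives $h^2=0$, and hence also $\delta=0$. Thus $c_2(Y)=0$. By (F), after a finite \'etale cover, there is a smooth torus fibration $Y\to B$ over a curve.

Over a fiber $S$ we have $K\equiv eM$, so Lemma \ref{lem:rigid} applies. On a finite \'etale cover of $S$, the bundle $\Omega_Y=\rho_*K$ is then a sum of copies of one numerically trivial line bundle. It has a section, so it is trivial. Hence the Kodaira--Spencer class of $S$ vanishes, the Hodge bundle of $Y\to B$ is flat, and $mh=K_Y\equiv K_B$.

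On the other hand, $K_B$ maps nontrivially to some graded piece $K-jM$ of $\rho^*\Omega_Y$. Therefore
$$2em=q(K,K_B)\leq q(K,K-jM)\leq4e,$$
which contradicts $m\geq3$.
\end{proof}

\subsection{Case III: $L^{-1}$ is nef and $D$ is not regular}

\begin{prop}\label{prop:regular}
Assume that Theorem \ref{main-thm} holds in dimensions less than $n$. If $K$ is nef, then $D$ is regular.
\end{prop}

\begin{proof}
Suppose not, and use the notation of Subsection \ref{sub:local}. On $\Delta_k$ we have $K=k\ell-\mu$.

A component of $\Sigma_1$ is transverse to $\cC_k$ and of complementary dimension. So it is a compact K\"ahler Goursat manifold of dimension $n-k\geq4$, whose bundles $L$ and $M$ are $\ell$ and $\mu$. By Remark \ref{rem:curve} it contains a curve on which $K$ is negative. Hence $\Sigma_1=\emptyset$.

Let $j\geq2$ be the smallest index with $\Sigma_j\neq\emptyset$. Then $\tau_j$ is an isomorphism, so on $\Sigma_j$
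$$
\mu=(k-j+2)\ell,\qquad L_i=(i-j+1)\ell\quad(i\leq k),\qquad K=(j-2)\ell .
$$
Let $\Sigma$ be a component of a minimal nonempty intersection of $\Sigma_j$ with some, possibly none, of the divisors $\Delta_i$, $i>k$. Each of these divisors either contains $\Sigma$ or misses it. By (\ref{eq:step}), the bundles $L_i$ and $M_i$ with $i>k$ are positive multiples of $\ell$ on $\Sigma$. So are $Q_{n-3}$ and $N$.

Locally $\Sigma$ is defined by the vanishing of some fiber coordinates $s_i$ with $j\leq i\leq n-4$. Hence it submerses onto $X_{n-3}$, and by (A) the bundle $-\ell$ is not pseudoeffective on it. Moreover $T_\Sigma$ has a complete flag. Its quotients are first $L_1,\dots,L_{j-1}$, then some of the $L_i$ with $i>k$, including $L_{n-3}$, and finally $M_{n-3}$, $Q_{n-3}$, $N$. At least four of them are positive multiples of $\ell$.

If $j=2$, then $-K_\Sigma=a\ell$ with $a\geq4$. By (D), $\Sigma$ contains rational curves of positive $\ell$-degree. One of least $\omega$-degree among them contradicts Lemma \ref{lem:contact}(2).

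So $j\geq3$, and $\ell$ is nef on $\Sigma$. By Lemma \ref{lem:contact}(1), $\nu(\ell)=1$. The flag of $T_\Sigma$ is bounded by $\ell$. If $\Sigma$ is uniruled, the degrees of the quotients on the general fiber of its rational quotient add up to $2$. So $L_1$ has degree at most $-2$ there: otherwise $j=3$, $\ell$ has degree one, and the sum is at least $3$. By Corollary \ref{cor:nu1}, after a finite \'etale cover, $\Sigma$ is a smooth torus fibration over a curve, with $\ell\equiv0$ on the fibers.

Let $\T$ be a fiber. The form $\theta|_\T$ is closed, so $\T$ nowhere submerses onto $X_{n-3}$. As $\T$ has codimension one in $\Sigma$, its tangent bundle contains $\cC_{n-3}\cap T_\Sigma$. In particular $\cC_{j-2}\subset\cC_{j-1}$ are subbundles of $T_\T$. They have degree zero, so they are spanned by constant vector fields. Choose a constant field $v$ in $\cC_{j-1}$ but not in $\cC_{j-2}$.

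The Lie derivative along $v$ acts on the restriction to $\T$ of every bundle defined on $X_{j-1}$. With this action, $\cG=(T_\Sigma/\cC_{j-1})|_\T$ is an iterated extension of copies of $(\cO_\T,v)$. Indeed, $T_\T/\cC_{j-1}$ is spanned by constant fields, and the normal bundle of $\T$ comes from the base curve. The same holds for the exterior powers of $\cG$. So the determinant of an invariant subbundle of $\cG$ of degree zero has a nonzero equivariant map to $\cO_\T$, which must be an isomorphism.

Applying this to the subbundles defined by $\cC_{n-3}$, $D_{n-2}$, $D_{n-1}$ and $T_X$, we see that $M_{n-3}$ and $N$ are generated on $\T$ by invariant sections. By (\ref{eq:Q}) and (\ref{eq:step}), the same holds for $L_i$ and $M_i$ for all $i\geq j$. Since $\T$ is compact, every map $M_j\to L_j$ on $\T$ is therefore invariant. But in the invariant local frames $\xi_j$ and $\partial_j$, the map $\tau_j$ is the function $s_{j-1}$, and $v(s_{j-1})\neq0$. This is a contradiction.
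\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm} and Corollary \ref{main-cor}]
We argue by induction on $n$. The case $n=2$ is trivial, and $n=3$ is Theorem \ref{thm:contact}. Let $n\geq4$. If $K$ is not nef, Proposition \ref{prop:cartan} reduces the statement to dimension $n-1$. If $K$ is nef, then $D$ is regular by Proposition \ref{prop:regular}, and Propositions \ref{prop:split} and \ref{prop:tubes} apply. For $n=4$ these two cases are those of the corollary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
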